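\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\GG{\mathbb{G}}
\def\II{\mathcal{I}}
\def\WW{\mathcal{W}}
\def\YY{\mathcal{Y}}
\def\yy{\mathbf{y}}
\def\un{\mathbf{1}}

\title[Strong renewal theorem in random scenery]{A sharp strong renewal theorem for random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random scenery; strong renewal theorem; local large deviations; local time; stable distribution}

\begin{document}

\begin{abstract}
Let $(Z_n)_n$ be a random walk in random scenery whose steps and scenery lie in normal domains of attraction, with indices $\alpha\in(1,2]$ and $\beta\in(0,1)$. Guillotin-Plantard and P\`ene found the asymptotics of $\sum_{n}\EE[h(Z_n-a)]$ as $a\to+\infty$ when the scenery is exactly stable. We prove that their formula holds for every scenery if and only if $\beta\ge 1/(1+\sqrt\alpha)$. Below this threshold we give an explicit condition on the right tail of the scenery which is sufficient, and which is also necessary when both tails have order $x^{-\beta}$. No aperiodicity or smoothness is required of the scenery.
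\end{abstract}
\maketitle

\section{Introduction}

A renewal theorem for a transient real process $(Z_n)_{n\ge1}$ describes, for large $a$, the potential kernel
$$K_a(h):=\sum_{n\ge1}\EE[h(Z_n-a)].$$
For sums of i.i.d.\ variables with finite positive mean, the answer goes back to Erd\H{o}s, Feller and Pollard \cite{EFP} and to Blackwell \cite{Bla}. When the summands are attracted to a stable law of index $\beta<1$, the corresponding statement is called the strong renewal theorem. By the work of Garsia and Lamperti \cite{GL}, Williamson \cite{Wil} and Erickson \cite{Eri}, it needs no extra assumption if $\beta>1/2$, and it can fail if $\beta<1/2$. Doney \cite{Don} proved it under a local bound on the tail, and Caravenna and Doney \cite{CD} obtained necessary and sufficient conditions.

We address the same question for random walks in random scenery, the processes with long-range dependence introduced by Kesten and Spitzer \cite{KS} and by Borodin \cite{Bor}. Let $(X_k)_{k\ge1}$ be i.i.d.\ in $\ZZ$, and let $(\xi_y)_{y\in\ZZ}$ be i.i.d.\ in $\RR$ and independent of $(X_k)_k$. Put $S_n:=X_1+\dots+X_n$, $N_n(y):=\#\{1\le k\le n:S_k=y\}$ and
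$$Z_n:=\sum_{k=1}^n\xi_{S_k}=\sum_{y\in\ZZ}N_n(y)\xi_y .$$
The following two assumptions are in force throughout.
\begin{itemize}
\item The support of $X_1$ generates $\ZZ$, and $n^{-1/\alpha}S_n$ converges in law to a nondegenerate strictly stable law of index $\alpha\in(1,2]$.
\item For some $\beta\in(0,1)$ and $c_\pm\ge0$ with $c_++c_->0$, we have $x^\beta\,\PP(\pm\xi_0>x)\to c_\pm$ as $x\to+\infty$.
\end{itemize}
The second one says that $n^{-1/\beta}(\xi_1+\dots+\xi_n)$ converges in law to a strictly stable variable $Y$. We denote its density by $f$ and its characteristic function by $\phi(t)=\exp(-|t|^\beta(A_1+iA_2\,\mathrm{sgn}\,t))$. After multiplying the scenery by a constant, the closed group $\GG$ generated by the support of $\xi_0$ is $\ZZ$ or $\RR$. We write $I[h]$ for the integral of $h$ with respect to the counting measure in the first case and to the Lebesgue measure in the second. Set
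$$\nu:=1-\frac1\alpha,\qquad \delta:=1-\frac1\alpha+\frac1{\alpha\beta}>1,\qquad \omega:=1-\frac1\delta .$$
Let $L_1$ be the local time at time $1$ of the stable process which is the scaling limit of $S$, and let $|L|_\beta:=(\int L_1(x)^\beta dx)^{1/\beta}$. By \cite{KS}, $n^{-\delta}Z_n$ converges in law to $|L|_\beta Y$, with independent factors.

Let $\mathcal H$ be the set of directly Riemann integrable functions $h$ on $\GG$ (summable functions, if $\GG=\ZZ$) such that $xh(x)\to0$ as $|x|\to\infty$. We say that \emph{the renewal theorem holds} if
\begin{equation}\label{RT}\tag{RT}
\lim_{a\to+\infty,\ a\in\GG}a^{\omega}K_a(h)=C_0\,I[h]\qquad\text{for all }h\in\mathcal H,
\end{equation}
where
$$C_0:=\delta^{-1}\,\EE\big[|L|_\beta^{-1/\delta}\big]\,\EE\big[Y^{-1/\delta};Y>0\big].$$

Guillotin-Plantard and P\`ene \cite[Theorem 2]{GP} proved this asymptotic formula, for a class of test functions defined through their Fourier transform, when $\xi_0$ has \emph{exactly} the law of $Y$. Their proof differentiates the characteristic function of the scenery, and their final remark explains that this is the obstacle to treating the whole domain of attraction. A local limit theorem for $Z_n$ is due to Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS}. It controls the times $n\ge\varepsilon a^{1/\delta}$ but not the earlier ones. We know of no later extension of the transient theorem of \cite{GP}.

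It turns out that the answer changes at
$$\beta_c:=\frac1{1+\sqrt\alpha}.$$
For the simple random walk, $\beta_c=\sqrt2-1$.

\subsection{Large indices: $\beta\ge\beta_c$}

\begin{thm}\label{th1}
If $\beta\in[\beta_c,1)$, then \eqref{RT} holds.
\end{thm}

\subsection{Small indices: $\beta\le\beta_c$}
Here $\kappa:=1-\frac2{\alpha\delta}$ belongs to $(0,1)$. For $a>0$ define
$$J(a):=\sum_{k\ge1}\EE\Big[\big(k^{\delta/\nu}+|a-k\xi_0|\big)^{-\kappa}\,;\ |a-k\xi_0|<\xi_0/2\Big].$$
Only positive values of $\xi_0$ contribute, and for each of them only the integer $k$ nearest to $a/\xi_0$. In particular $J\le1$. Thus $J(a)$ measures how well $a$ is approximated by a small multiple of a single scenery value.

\begin{thm}\label{th2}
Let $\beta\in(0,\beta_c]$, and consider the condition
\begin{equation}\label{J}\tag{J}
J(a)=o(a^{-\omega})\qquad\text{as the real number $a$ tends to }+\infty .
\end{equation}
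\begin{itemize}
\item[(i)] Condition \eqref{J} implies \eqref{RT}.
\item[(ii)] If $c_+>0$ and $c_->0$, then \eqref{RT} is equivalent to \eqref{J}.
\item[(iii)] If $c_+>0$ and $c_-=0$, then \eqref{RT} implies $J(a)=o(a^{-\omega}\log a)$.
\end{itemize}
\end{thm}

\begin{coro}\label{cor}
Let $\beta<\beta_c$ and
$$\sigma:=\frac{\delta(\delta-\delta\beta-1)}{\delta(\delta-\delta\beta-1)+\nu(1+\delta\beta)}\in(0,1).$$
If $\PP(x\le\xi_0\le x+1)=o(x^{-\beta-\sigma})$ as $x\to+\infty$, then \eqref{RT} holds. There is an integer-valued scenery with $\PP(x\le\xi_0\le x+1)=O(x^{-\beta-\sigma})$ for which \eqref{RT} fails. In particular the threshold in Theorem \ref{th1} is optimal.
\end{coro}

\noindent{\bf Remarks:}
1- Stable sceneries satisfy the hypothesis of Corollary \ref{cor}, since $\sigma<1$. The test functions of \cite[Theorem 2]{GP} are recovered at the end of Section \ref{sec3}.\\
2- Two features differ from the i.i.d.\ case with index below $1/2$. There, the exponent $1+\beta$ of Doney's local bound cannot be lowered. Moreover, for two-sided steps of index below $1/3$, the criterion involves several large jumps of both signs and does not reduce to a one-jump condition (see \cite[Section 1]{CD} for both facts). Here the local exponent is $\beta+\sigma<1+\beta$, and one positive scenery value decides the matter for all $\beta$. The reason is that a second large value is multiplied by a local time, which spreads it out.\\
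3- The limit $a\to-\infty$ is covered by changing $\xi$ into $-\xi$.

\subsection{Preliminaries to the proofs}
We write $\lesssim$ for inequalities up to a constant. Constants may depend on the two laws and on fixed auxiliary parameters, but not on $n,T,k,a,b,z,w$. We often use the identities
\begin{equation}\label{expo}
\delta\beta=1-\nu+\nu\beta,\qquad \kappa\delta=\delta-2+2\nu,\qquad
1-\delta(1-\beta)=\frac{\alpha\beta^2-(1-\beta)^2}{\alpha\beta}.
\end{equation}
The last one shows that $\beta-\omega$ has the sign of $\beta-\beta_c$. Together with $\nu\le1/2$, they give
\begin{equation}\label{expo2}
\kappa\delta\ge\nu(1+\beta)\quad\text{and}\quad\kappa+1/\delta\le1\qquad\text{when }\beta\le\beta_c .
\end{equation}
Put $\II_z:=[z,z+1]$, $u_y:=N_n(y)\xi_y$, $Z_n^B:=\sum_{y\notin B}u_y$ and $V_n:=\sum_yN_n(y)^\beta$. Let $\chi(x):=\min(1,|x|)$ and $\chi_+(x):=\chi(x)\un_{x>0}$. Since $\beta<1$, for every $r>0$,
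\begin{equation}\label{chi}
\EE[\chi(\xi_0/r)]\lesssim r^{-\beta},\qquad\text{hence}\qquad \sum_y\EE[\chi(u_y/r)\mid S]\lesssim V_n\,r^{-\beta}.
\end{equation}
For every finite family of real numbers,
\begin{equation}\label{sub}
\Big|\sum x_i\Big|\ge1\ \Rightarrow\ \sum\chi(x_i)\ge1,\qquad\qquad \sum x_i\ge1\ \Rightarrow\ \sum\chi_+(x_i)\ge1 .
\end{equation}

Following \cite{GL}, we separate the times $n>\varepsilon a^{1/\delta}$ from the earlier ones. The former are handled by a version of the local limit theorem of \cite{CGPS}, whose Fourier scheme we adapt. For the latter we isolate the large terms $u_y$ one after the other, in the spirit of \cite{Don,CD}. The additional difficulty is to control the local times at the isolated sites, which we do by inserting loops in the path. A different surgery on paths is used in \cite{CGPS} to bound characteristic functions.

Section \ref{sec2} contains the estimates on local times. Theorem \ref{th1} is proved in Section \ref{sec3} for $\beta>\beta_c$. Theorem \ref{th2} and the case $\beta=\beta_c$ are proved in Section \ref{sec4}, and Corollary \ref{cor} in Section \ref{sec5}.

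\section{Study of the local times}\label{sec2}

Let $N_n^*:=\max_yN_n(y)$, $R_n:=\#\{y:N_n(y)\ge1\}$, $Q_n(k):=\#\{y:N_n(y)=k\}$ for $k\ge1$, and
$$\Lambda_n:=1+n^{-\nu}N_n^*+n^{\nu-1}R_n .$$
Apart from classical facts on i.i.d.\ sums and stable laws, we use two known results:
\begin{equation}\label{known}
n^{-\delta}V_n^{1/\beta}\to|L|_\beta\ \text{ in law},\qquad\qquad \sup_n\EE[\Lambda_n^p]<\infty\ \text{ for all }p\ge1 .
\end{equation}
The first is \cite[Lemma 6]{KS}. The moment bound for $n^{-\nu}N_n^*$ is established in the proof of \cite[Lemma 11]{CGPS}. The one for $R_n$ follows from $\EE[R_n]=O(n^{1/\alpha})$ \cite[(7.a)]{LGR} and from $\EE[R_n^p]\le p!\,(1+\EE[R_n])^p$, a consequence of the Markov property. Since $n\le V_n(N_n^*)^{1-\beta}$ and $V_n\le R_n(N_n^*)^\beta$, we have
\begin{equation}\label{V}
\Lambda_n^{-1}\le n^{-\delta\beta}V_n\le\Lambda_n^2 .
\end{equation}

\subsection{Insertion of loops}
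For $T\ge1$ let $\lambda:=e^{-1/T}$. Under $\PP_T$, the walk is stopped at an independent time $\tau$ with $\PP_T(\tau=n)=(1-\lambda)\lambda^{n-1}$, $n\ge1$. For every nonnegative function $F$ of a finite path,
\begin{equation}\label{transfer}
\sum_{n\le2T}\EE[F(S_1,\dots,S_n)]\ \lesssim\ T\,\EE_T[F(S_1,\dots,S_\tau)]\ \le\ \sum_{n\ge1}\EE[F(S_1,\dots,S_n)].
\end{equation}
We write $N,N^*,R,Q,V$ for the values at time $\tau$, and we set
$$\Lambda:=1+T^{-\nu}N^*+T^{\nu-1}R+\tau/T .$$
By \eqref{known}, $\sup_T\EE_T[\Lambda^p]<\infty$ for every $p$. Moreover $V\le\Lambda^2T^{\delta\beta}$, and $\Lambda_\tau\le\Lambda$ when $\tau\ge T$.

A \emph{loop at $y$} is a path $(y_0,\dots,y_j)$, $j\ge1$, with $y_0=y_j=y$ and no other visit to $y$. Its weight is $\lambda^j\prod_i\PP(X_1=y_i-y_{i-1})$. For a finite set $A\not\ni y$, we denote by $1-q(y,A)$ the total weight of the loops at $y$ that avoid $A$.

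\begin{lem}\label{ins}
Let $\Phi\ge0$ be a function of the stopped path which does not decrease when a loop at $y$ avoiding $A$ is inserted at the first visit to $y$. Write $q:=q(y,A)$. For all $k\ge1$,
\begin{align}
\EE_T[\Phi;N(y)=k+1]&\ge(1-q)\,\EE_T[\Phi;N(y)=k],\label{ins1}\\
\EE_T[\Phi;N(y)=k]&\le q\,\EE_T[\Phi;N(y)\ge k].\label{ins2}
\end{align}
If $\mathcal N$ is a set of at most $n_0$ positive integers and $\theta\in(0,1)$, then
\begin{equation}\label{ins3}
\EE_T[\Phi;N(y)\in\mathcal N]\le(n_0q)^\theta\,\EE_T[\Phi;N(y)\ge1].
\end{equation}
\end{lem}
\begin{proof}
The insertion raises $N(y)$ by one and multiplies the probability of the path by the weight of the loop. It is injective on pairs (path, loop), because the loop is the first excursion from $y$ of the new path. This gives \eqref{ins1}. Iterating and summing the geometric series gives \eqref{ins2}. Finally \eqref{ins3} follows from \eqref{ins2} and $\min(1,x)\le x^\theta$.
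\end{proof}

The lemma applies in particular when $\Phi$ is a power of $\Lambda$ times a nonnegative function of $(N(x))_{x\in A}$.

\begin{lem}\label{esc}
The quantity $q_T:=q(y,\emptyset)$ satisfies $q_T\asymp T^{-\nu}$. For fixed $m\ge0$ and $\theta\in(0,1)$, and uniformly in sets $A$ with $\#A\le m$,
\begin{equation}\label{sumq}
\sum_{y\notin A,\ N(y)\ge1}q(y,A)^\theta\lesssim\Lambda\,T^{1-\nu-\nu\theta}.
\end{equation}
\end{lem}
\begin{proof}
Let $G(x):=\sum_{n\ge0}\lambda^n\PP(S_n=x)$. Then $1/q_T=G(0)\asymp T^\nu$ by Gnedenko's local limit theorem. For $x\neq0$, let $\varpi(x)$ be the probability that the unstopped walk visits $x$ before returning to $0$. Then
$$q(y,A)\le q_T+\sum_{x\in A}\varpi(x-y),\qquad\qquad \varpi(x)\le q(0,\{x\}).$$
Now $1/q(0,\{x\})$ is the Green function at $(0,0)$ of the walk which is also killed at $x$. Since $G(\pm x)\le G(0)$, we get
\begin{align*}
\frac1{\varpi(x)}&\ge G(0)-\frac{G(x)G(-x)}{G(0)}\ge G(0)-\frac{G(x)+G(-x)}2\\
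&=\frac1{2\pi}\int_{-\pi}^\pi(1-\cos tx)\,\mathrm{Re}\,\frac1{1-\lambda\EE[e^{itX_1}]}\,dt .
\end{align*}
The integrand is nonnegative, and $\mathrm{Re}\,(1-\EE[e^{itX_1}])^{-1}\asymp|t|^{-\alpha}$ near $0$. Letting $T\to\infty$ and using Fatou's lemma gives $\varpi(x)\lesssim|x|^{1-\alpha}$.

As $\theta(\alpha-1)<1$, the sum in \eqref{sumq} is therefore $\lesssim RT^{-\nu\theta}+R^{1-\theta(\alpha-1)}$. We conclude with $R\le\Lambda T^{1-\nu}$ and $(1-\nu)(\alpha-1)=\nu$.
\end{proof}

Applying \eqref{ins2} with $A=\emptyset$ and summing over $y$, we obtain for every $p\ge0$
\begin{equation}\label{Q}
\EE_T[\Lambda^pQ(k)]\le q_T\,\EE_T[\Lambda^pR\,;\Lambda\ge kT^{-\nu}]\lesssim T^{1-2\nu}\big(1+k^{\delta/\nu}T^{-\delta}\big)^{-2}.
\end{equation}

\subsection{A good event}
We fix once and for all $\eta>0$ such that
\begin{equation}\label{eta}
2\eta<1-\nu-\nu\beta\qquad\text{and}\qquad\eta(1+\delta/\nu)\le\nu\beta/2 .
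\end{equation}
Let $\varphi$ be the characteristic function of $\xi_0$, so that $1-\varphi(t)\sim|t|^\beta(A_1+iA_2\,\mathrm{sgn}\,t)$ at $0$. Put $D:=1-|\varphi|^2$ and $\Pi:=\{t:D(t)=0\}$, a discrete subgroup of $\RR$. If $\Pi\ne\{0\}$, we define $t_1>0$ by $\Pi=2t_1\ZZ$. Otherwise $t_1>0$ is arbitrary but fixed. In both cases $D(t)\gtrsim|t|^\beta$ on $[-t_1,t_1]$. Set
$$\Psi_n(t):=\exp\Big(-\frac12\sum_yD(tN_n(y))\Big),$$
and let $\Omega_n$ be the event, depending on the walk only, on which
$$\Lambda_n\le n^\eta,\qquad \max_kQ_n(k)\le n^{1-2\nu+\eta},\qquad \int_{t_1n^{-\nu-\eta}\le|t|\le t_1}\Psi_n(t)\,dt\le n^{-\delta-1}.$$

\begin{lem}\label{good}
For every $p$, we have $\PP(\Omega_n^c)=O(n^{-p})$.
\end{lem}
\begin{proof}
The first condition is dealt with by \eqref{known}.

\emph{Second condition.} Let $Q^{[j]}$ be the number of $j$-tuples of distinct sites with local time $k$. Fix such a tuple, take it as the set $A$, and apply \eqref{ins3} to one more site. By \eqref{sumq},
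$$\EE_T[\Lambda^pQ^{[j+1]}]\lesssim T^{1-\nu-\nu\theta}\,\EE_T[\Lambda^{p+1}Q^{[j]}].$$
By induction, $\EE_T[Q(k)^j]\lesssim T^{j(1-\nu-\nu\theta)}$ for each fixed $j$. Choose $\theta$ with $\nu(1-\theta)\le\eta/2$. Then \eqref{transfer} with $T=n$, Markov's inequality and a union bound over $k\le n$ show that the second condition fails with probability $O(n^{2-j\eta/2})$.

\emph{Third condition.} The walk is recurrent, so we may fix a loop at $0$ of positive weight, contained in some interval $[-r_0,r_0]$ with $r_0$ an integer. Let $y_1:=S_1$, and let $y_{i+1}$ be the first site visited which is at distance greater than $r_0$ from $y_1,\dots,y_i$, if there is one. Fix $t$, put $\psi(k):=e^{-D(tk)/2}$, and let
$$e_j:=\EE_T\Big[\prod_{i\le j}\psi(N(y_i))\,;\ y_j\text{ exists}\Big],\qquad e_0:=1 .$$
For given sites $x_1,\dots,x_j$, the function $\Phi:=\un_{\{y_i=x_i,\ i\le j\}}\prod_{i<j}\psi(N(x_i))$ is unchanged when a loop avoiding $x_1,\dots,x_{j-1}$ is inserted at the first visit to $x_j$. When $\Phi\not\equiv0$, the translate of our fixed loop is such a loop. By \eqref{ins1}, the numbers $b_k:=\EE_T[\Phi;N(x_j)=k]$ thus satisfy $b_{k+1}\ge cb_k$ for $k\ge1$, with a constant $c\in(0,1)$.

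The formula $D(t)=2\EE[\sin^2(t(\xi_0-\xi_1)/2)]$ gives $D(t)\le2D(tk)+2D(t(k+1))$. Also $1-\psi(k)\ge D(tk)/4$. Hence
$$\sum_{k\ge1}b_k(1-\psi(k))\ge\frac c2\sum_{k\ge1}b_k\big(2-\psi(k)-\psi(k+1)\big)\ge\frac c{16}D(t)\sum_{k\ge1}b_k .$$
Summing over $x_1,\dots,x_j$, we get $e_j\le(1-cD(t)/16)\,e_{j-1}$.

On $\{\Lambda_n\le n^\eta\}$ we have $R_n\ge n/N_n^*\ge n^{1-\nu-\eta}$, so $y_j$ exists before time $n$ for $j:=\lfloor n^{1-\nu-\eta}/(2r_0+1)\rfloor$. By \eqref{transfer},
$$\EE[\Psi_n(t)]\lesssim\PP(\Lambda_n>n^\eta)+n\,e^{-cjD(t)/16}.$$
For large $n$ and $t_1n^{-\nu-\eta}\le|t|\le t_1$, we have $jD(t)\gtrsim n^{1-\nu-\nu\beta-2\eta}$, which is a positive power of $n$. We integrate in $t$ and apply Markov's inequality.
\end{proof}

\begin{prop}\label{loc}
(i) For fixed $m$, on $\Omega_n$ and for every set $B$ with $\#B\le m$,
\begin{equation}\label{conc}
\sup_z\PP(Z_n^B\in\II_z\mid S)\lesssim\Lambda_n^{1/\beta}n^{-\delta}.
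\end{equation}
(ii) Fix $M\ge1$ and a continuous function $\psi$ on $[-t_1,t_1]$. Uniformly on $\Omega_n\cap\{\Lambda_n\le M\}$, in $z\in\RR$ and in sets $B$ with $\#B\le1$,
$$\frac1{2\pi}\int_{-t_1}^{t_1}\psi(t)e^{-itz}\,\EE[e^{itZ_n^B}\mid S]\,dt=\psi(0)V_n^{-1/\beta}f\big(zV_n^{-1/\beta}\big)+o(n^{-\delta}).$$
\end{prop}
\begin{proof}
Since $0\le D\le1$, we have $|\EE[e^{itZ_n^B}\mid S]|\le e^{\#B/2}\Psi_n(t)$. On $\Omega_n$, if $|t|\le t_1n^{-\nu-\eta}$, then $|t|N_n^*\le t_1$, so that
\begin{equation}\label{low}
\Psi_n(t)\le\exp(-c|t|^\beta V_n).
\end{equation}
Thus $\int_{-t_1}^{t_1}\Psi_n\lesssim V_n^{-1/\beta}+n^{-\delta-1}$ on $\Omega_n$. Item (i) follows from \eqref{V} and from Esseen's inequality $\sup_z\PP(W\in\II_z)\le C(t_1)\int_{-t_1}^{t_1}|\EE[e^{itW}]|dt$, valid for any real random variable $W$ (see \cite[Chapter 1]{Pet}).

For (ii), put $t=vn^{-\delta}$. By \eqref{V}, $n^{-\delta\beta}V_n\in[M^{-1},M^2]$. For bounded $v$ we have $|t|N_n^*\le M|v|n^{\nu-\delta}\to0$, and the expansion of $\varphi$ at $0$ gives
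$$\psi(t)\prod_{y\notin B}\varphi(tN_n(y))-\psi(0)\,\phi(tV_n^{1/\beta})\longrightarrow0$$
uniformly. For $|t|\le t_1n^{-\nu-\eta}$, both terms are $\lesssim e^{-c|v|^\beta/M}$ by \eqref{low}. The remaining values of $t$ contribute $o(n^{-\delta})$ to the integral of each term, by the definition of $\Omega_n$ for the first one. We conclude by Fourier inversion for $f$.
\end{proof}

\section{Proof of Theorem \ref{th1} (case $\beta>\beta_c$)}\label{sec3}

\subsection{Study of the large times}
Here $\beta\in(0,1)$ is arbitrary. Let $g(x):=\EE[|L|_\beta^{-1}f(x/|L|_\beta)]$ be the density of $|L|_\beta Y$. It is bounded and continuous, because $\EE[|L|_\beta^{-1}]<\infty$ by \eqref{known} and \eqref{V}. Set
$$C_\varepsilon:=\int_\varepsilon^\infty t^{-\delta}g(t^{-\delta})\,dt .$$
The change of variable $x=t^{-\delta}$ shows that $C_\varepsilon\uparrow\delta^{-1}\int_0^\infty x^{-1/\delta}g(x)dx=C_0$ as $\varepsilon\downarrow0$.

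\begin{prop}\label{bulk}
For every $\varepsilon>0$ and every continuous $h$ with compact support,
$$\lim_{a\to+\infty,\ a\in\GG}a^\omega\sum_{n>\varepsilon a^{1/\delta}}\EE[h(Z_n-a)]=C_\varepsilon I[h].$$
\end{prop}
\begin{proof}
Suppose first that $h$ is a Schwartz function whose Fourier transform $\hat h(t):=\int_\RR h(x)e^{itx}dx$ has compact support. If $\Pi=\{0\}$, choose $t_1$ so that $[-t_1,t_1]$ contains this support. For $r\in\Pi$ we have $e^{irZ_n}=\varphi(r)^n$ almost surely. Therefore
$$\EE[h(Z_n-a)]=\sum_{r\in\Pi}\frac{e^{-ira}\varphi(r)^n}{2\pi}\int_{-t_1}^{t_1}\hat h(-r-t)e^{-ita}\,\EE[e^{itZ_n}]\,dt ,$$
where the sum is finite.

We apply Proposition \ref{loc}(ii) on $\Omega_n\cap\{\Lambda_n\le M\}$. The complement contributes at most a constant times $n^{-\delta}\EE[\Lambda_n^{1/\beta};\Lambda_n>M]+\PP(\Omega_n^c)$. The functions $v\mapsto v^{-1}f(x/v)$, $x\in\RR$, are bounded by $\|f\|_\infty/v$. They are equicontinuous on compact subsets of $(0,\infty)$, since $f$ is continuous and vanishes at infinity. So \eqref{known} and \eqref{V} give, on letting $n\to\infty$ and then $M\to\infty$,
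$$n^\delta\,\EE[h(Z_n-a)]=g(an^{-\delta})\sum_{r\in\Pi}\hat h(-r)e^{-ira}\varphi(r)^n+o(1),$$
uniformly in $a$.

The function $\tilde g(t):=t^{-\delta}g(t^{-\delta})$ is continuous and $O(t^{-\delta})$. For $|\zeta|=1$, approximation by step functions shows that $a^{-1/\delta}\sum_{n>\varepsilon a^{1/\delta}}\zeta^n\tilde g(na^{-1/\delta})$ tends to $C_\varepsilon$ if $\zeta=1$ and to $0$ otherwise. Only the $r$ with $\varphi(r)=1$ survive. These are $r=0$ if $\GG=\RR$, and $r\in2\pi\ZZ$ if $\GG=\ZZ$. For them $e^{-ira}=1$, and the sum of the $\hat h(-r)$ is $I[h]$, by Poisson's formula in the second case. This proves the claim for such $h$.

We finish by a classical argument (see \cite[Chapter 10]{Bre}). Take a function $h_0$ of the above type which is strictly positive, for instance the convolution of a nonnegative nonzero one with a Gaussian density. Apply the claim to $h_0(x)e^{itx}$ for each $t$. By L\'evy's continuity theorem, the finite measures $h_0(x)\,a^\omega\sum_{n>\varepsilon a^{1/\delta}}\PP(Z_n-a\in dx)$ converge weakly to $C_\varepsilon h_0$ times the Haar measure of $\GG$. It remains to test them against $h/h_0$.
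\end{proof}

\begin{lem}\label{red}
Property \eqref{RT} is equivalent to
\begin{equation}\label{N}\tag{N}
\lim_{\varepsilon\to0}\ \limsup_{a\to+\infty}\ a^\omega\sum_{n\le\varepsilon a^{1/\delta}}\PP(Z_n\in\II_a)=0 .
\end{equation}
\end{lem}
\begin{proof}
Condition \eqref{N} is unchanged if $\II_a$ is replaced by $[a-M,a+M]$ with $M\ge1$, or if $a$ is restricted to $\GG$. By Proposition \ref{bulk}, it is therefore equivalent to \eqref{RT} for continuous $h$ with compact support.

Assume that this holds. Let $U:=\sum_n\PP(Z_n\in\cdot\,)$, and let $\mu_a$ be the restriction of $a^\omega U(a+\cdot\,)$ to $[-a/2,\infty)$. The measures $\mu_a$ converge vaguely to $C_0$ times the Haar measure, and $\sup_x\mu_a(\II_x)$ remains bounded. Hence $\int h\,d\mu_a\to C_0I[h]$ for every directly Riemann integrable $h$.

By \eqref{conc} and Lemma \ref{good}, $\sup_z\PP(Z_n\in\II_z)\lesssim n^{-\delta}$. Thus, for $r\ge1$,
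$$U([-r,r])\lesssim r^{1/\delta}+r\sum_{n>r^{1/\delta}}n^{-\delta}\lesssim r^{1/\delta}.$$
For $h\in\mathcal H$, it follows that
$$\int_{x<a/2}|h(x-a)|\,U(dx)\le3\sup_{x\le-a/2}|xh(x)|\int\frac{U(dx)}{a+|x|}=o(a^{-\omega}).\qedhere$$
\end{proof}

\subsection{Study of the small times}
By \eqref{sub}, for $a>0$,
\begin{equation}\label{mark}
\PP(Z_n\in\II_a)\le\sum_y\EE[\chi_+(u_y/a)\,;\,Z_n\in\II_a].
\end{equation}
We condition on $S$ and $\xi_y$ and apply \eqref{conc} to $Z_n^{\{y\}}$. With \eqref{chi}, \eqref{V} and Lemma \ref{good}, this gives
$$\PP(Z_n\in\II_a)\lesssim a^{-\beta}\,\EE\big[V_n\big(\Lambda_n^{1/\beta}n^{-\delta}+\un_{\Omega_n^c}\big)\big]\lesssim n^{-\delta(1-\beta)}a^{-\beta},$$
an analogue of the local large deviation bound of \cite{CD}. If $\beta>\beta_c$, then $\delta(1-\beta)<1$, and the sum over $n\le\varepsilon a^{1/\delta}$ is $\lesssim\varepsilon^{1-\delta(1-\beta)}a^{-\omega}$. So \eqref{N} holds, and Theorem \ref{th1} is proved for $\beta>\beta_c$. \qed

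\medskip
\noindent{\bf Remark:} If $\xi_0$ has the law of $Y$, then $U$ has the density
$$\sum_n\EE\big[V_n^{-1/\beta}f(xV_n^{-1/\beta})\big]\lesssim\sum_n\min\big(n^{-\delta},n^{\delta\beta}|x|^{-1-\beta}\big)\lesssim|x|^{-\omega}.$$
The measures $\mu_a$ then have uniformly bounded densities. By approximation in $L^1$, \eqref{RT} extends to all integrable $h$ with $xh(x)\to0$. This class contains the test functions of \cite[Theorem 2]{GP}, for which $h$, $\hat h$ and $\hat h'$ are integrable.

\section{Proof of Theorem \ref{th2}}\label{sec4}

From now on $\beta\le\beta_c$. Unless otherwise stated, $T$ is a power of $2$ and $s:=T^\delta$. The possible values of $s$ form the set $\WW:=\{2^{i\delta}:i\ge0\}$. Note that $T^{2-2\nu}/s=s^{-\kappa}$. For $w\ge1$ and $b\in\RR$, let
$$F_w(b):=\sum_{k\le w^{\nu/\delta}}\PP\big(|b-k\xi_0|\le w,\ |b-k\xi_0|<\xi_0/2\big).$$
This is nondecreasing in $w$ and vanishes for $b\le0$. For $b>0$, summation of a geometric series gives
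\begin{equation}\label{JF}
J(b)\asymp\sum_{w\in\WW}w^{-\kappa}F_w(b),\qquad\text{and}\qquad F_w(b)\le(2w)^\kappa J(b)\quad\text{for all }w\ge1 .
\end{equation}
The events in the definition of $F_w(b)$ are disjoint, and they force $\xi_0\ge b/(2k)$. Hence
\begin{equation}\label{Ftail}
F_w(b)\lesssim\big(w^{\nu/\delta}/b\big)^\beta .
\end{equation}
We also set $\bar J(a):=\sup_{b>0}\chi(b/a)J(b)\ge J(a)$.

\subsection{Three lemmas}

\begin{lem}\label{win}
For $a>0$, $b\in\RR$ and $w\ge1$, let
$$H_w(a,b):=\sum_{k\le w^{\nu/\delta}}\EE\big[\chi_+(k\xi_0/a)\,;\,|b-k\xi_0|\le w\big].$$
Then
$$H_w(a,b)\lesssim\chi_+(b/a)F_w(b)+\frac{w^{\kappa+1/\delta}}a\lesssim w^\kappa\Big(\bar J(a)+\frac{w^{1/\delta}}a\Big).$$
\end{lem}
\begin{proof}
Put $K:=w^{\nu/\delta}$ and let $x>0$ be the value of $\xi_0$. If $|b-kx|<x/2$, then $kx\le2b$, so these pairs $(k,x)$ contribute at most $2\chi_+(b/a)F_w(b)$.

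For the other pairs, $x\le2w$. For such an $x$, at most $\min(K,4w/x)$ values of $k$ are allowed, and each has $\chi_+(kx/a)\le Kx/a$. By \eqref{chi}, their contribution is at most
$$\frac{4Kw}a\,\EE[\chi(K\xi_0/w)]\lesssim\frac{K^{1+\beta}w^{1-\beta}}a=\frac{w^{\kappa+1/\delta}}a .$$
The second inequality of the lemma comes from \eqref{JF}.
\end{proof}

Given a site $y$, let $\YY_j$ be the set of $j$-tuples $\yy=(y_1,\dots,y_j)$ of distinct sites other than $y$. Given $\ell\ge1$, put
$$u_\yy:=\sum_{i\le j}u_{y_i},\qquad\chi_\yy:=\prod_{i\le j}\chi(u_{y_i}/\ell).$$
By \eqref{chi}, for fixed $j$,
\begin{equation}\label{tuples}
\sum_{\yy\in\YY_j}\EE[\chi_\yy\mid S]\lesssim(V_n\ell^{-\beta})^j .
\end{equation}

\begin{lem}\label{extr}
If $m\ge1$, $|z|>2\ell$ and $Z_n^{\{y\}}\in\II_z$, then
\begin{equation}\label{greedy}
1\le\sum_{j=1}^m\sum_{\yy\in\YY_j}\chi_\yy\,\un_{\{|u_\yy-z|\le2\ell\}}+\sum_{\yy\in\YY_m}\chi_\yy .
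\end{equation}
\end{lem}
\begin{proof}
Let $\yy\in\YY_j$, $j\ge0$, satisfy $|u_\yy-z|>2\ell$. The sum of the $u_{y'}$ over the sites $y'$ outside $y$ and $\yy$ then has modulus at least $\ell$. By \eqref{sub}, $\chi_\yy\le\sum_{y'}\chi_{(\yy,y')}$. Start from the empty tuple and iterate $m$ times.
\end{proof}

The next estimate is the heart of the proof. Conditionally on the walk one only has a decay $|z|^{-\beta}$. Averaging over the local times raises the exponent above $1$, as long as $|z|\le sT^\nu$.

\begin{lem}\label{key}
Let
$$\Gamma_T(k,z):=\sum_{T\le n<2T}\sum_y\PP\big(\Omega_n,\ N_n(y)=k,\ Z_n^{\{y\}}\in\II_z\big).$$
For all $k\ge1$ and $|z|\le sT^\nu$,
$$\Gamma_T(k,z)\lesssim s^{-\kappa}\Big(1+\frac{k^{\delta/\nu}+|z|}s\Big)^{-1-\beta/2}.$$
\end{lem}
\begin{proof}
By \eqref{conc}, \eqref{transfer} and \eqref{Q},
$$\Gamma_T(k,z)\lesssim\frac Ts\,\EE_T[\Lambda^{1/\beta}Q(k)]\lesssim s^{-\kappa}(1+k^{\delta/\nu}/s)^{-2}.$$
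Put $\rho:=|z|/s\le T^\nu$. It is now enough to prove that $\Gamma_T(k,z)\lesssim s^{-\kappa}\rho^{-1-\beta/2}$ when $\rho$ exceeds a constant.

Fix $\gamma,\theta\in(0,1)$ and an integer $m$ such that $(1-\gamma)\theta\ge1-\beta/2$ and $m\gamma\beta\ge2$. Let $\ell:=s\rho^\gamma$. We may assume $4\ell\le|z|$. Insert \eqref{greedy} in the definition of $\Gamma_T(k,z)$. In each term, integrate the scenery outside $y$ and $\yy$ by means of \eqref{conc}. This replaces the event $\{Z_n^{\{y\}}\in\II_z\}$ by a factor $\lesssim\Lambda_n^{1/\beta}/s$. Then drop $\Omega_n$ and use \eqref{transfer}.

By \eqref{tuples} and \eqref{Q}, the last sum in \eqref{greedy} contributes
$$\lesssim\frac Ts\,\rho^{-m\gamma\beta}\,\EE_T[\Lambda^{2m+1/\beta}Q(k)]\lesssim s^{-\kappa}\rho^{-2}.$$

Consider now the sum of index $j\le m$. If $|u_\yy-z|\le2\ell$, then $|u_{y_i}|\ge|z|/(2m)$ for some $i$. By symmetry, and at the cost of a factor $j$, we may take $i=j$. Write $\yy=(\yy',y')$, let $A$ consist of $y$ and the sites of $\yy'$, and bound $\chi(u_{y'}/\ell)$ by $1$. The contribution is
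$$\lesssim\frac Ts\sum_y\sum_{\yy'\in\YY_{j-1}}\sum_{y'\notin A}E(y,\yy',y'),$$
where
$$E(y,\yy',y'):=\EE_T\Big[\Lambda^{1/\beta}\chi_{\yy'}\,;\ N(y)=k,\ |u_{y'}+u_{\yy'}-z|\le2\ell,\ |u_{y'}|\ge\frac{|z|}{2m}\Big].$$

To bound this, condition on the scenery, with $\xi_{y'}=x\ne0$, and split the expectation according to the values of $N$ on $A$. This fixes $u_{\yy'}$ and $\chi_{\yy'}$. Put $\vartheta:=|z|/(T^\nu|x|)$. The last constraint forces $\Lambda\ge\vartheta/(2m)$, so its indicator is $\lesssim\Lambda^2\min(1,\vartheta^{-2})$. The previous one confines $N(y')$ to a set of at most
$$1+\frac{4\ell}{|x|}=1+4T^\nu\rho^{\gamma-1}\vartheta\le5T^\nu\rho^{\gamma-1}\max(1,\vartheta)$$
positive integers. Here we used $\rho\le T^\nu$. We apply \eqref{ins3} at the site $y'$ and observe that $\min(1,\vartheta^{-2})\max(1,\vartheta)^\theta\le\chi(T^\nu x/z)$. By \eqref{chi} and \eqref{expo},
$$\EE[\chi(T^\nu\xi_0/z)]\lesssim(T^\nu/|z|)^\beta=\rho^{-\beta}T^{\nu-1}.$$
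Summing back over the values of $N$ on $A$ and integrating the scenery, we get
$$E(y,\yy',y')\lesssim\rho^{-\beta}T^{\nu-1}\big(T^\nu\rho^{\gamma-1}q(y',A)\big)^\theta\,\EE_T\big[\Lambda^{2+1/\beta}\chi_{\yy'}\,;\,N(y)=k,\ N(y')\ge1\big].$$
We sum over $y'$ with \eqref{sumq}, and the powers of $T$ cancel. We then sum over $\yy'$ with \eqref{tuples}, and over $y$ with \eqref{Q}. The contribution of index $j$ is thus
$$\lesssim\frac Ts\,\rho^{-\beta-(1-\gamma)\theta}\,\EE_T[\Lambda^{2j+1+1/\beta}Q(k)]\lesssim s^{-\kappa}\rho^{-1-\beta/2}.\qedhere$$
\end{proof}

\subsection{Proof of (i)}

\begin{prop}\label{upper}
For all $a\ge1$ and $n_1\ge1$,
$$\sum_{n\le n_1}\PP(Z_n\in\II_a)\lesssim\bar J(a)+\frac{n_1}a .$$
\end{prop}

Under \eqref{J} we have $\bar J(a)=o(a^{-\omega})$, because $J\le1$ and $0<\omega<1$. Taking $n_1=\varepsilon a^{1/\delta}$ then gives \eqref{N}. So item (i) follows from Proposition \ref{upper} and Lemma \ref{red}.

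\begin{proof}[Proof of Proposition \ref{upper}]
By \eqref{mark},
$$\sum_{T\le n<2T}\PP(Z_n\in\II_a)\le\Sigma_0+\Sigma_1+\Sigma_2 ,$$
where each $\Sigma_i$ is the sum, over $T\le n<2T$ and $y\in\ZZ$, of $\EE[\chi_+(u_y/a);Z_n\in\II_a]$ restricted to an event. These events are, respectively,
$$\Omega_n^c,\qquad\Omega_n\cap\{|a-u_y|\le sT^\nu\},\qquad\Omega_n\cap\{|a-u_y|>sT^\nu\}.$$
We will show that
\begin{equation}\label{block}
\Sigma_0+\Sigma_1+\Sigma_2\lesssim\sum_{w\in\WW,\ w\ge s}\Big(\frac sw\Big)^{\beta/2}w^{-\kappa}F_w(a)+T^{-\nu\beta/2}\bar J(a)+\frac Ta .
\end{equation}
Summing \eqref{block} over the powers of two $T\le n_1$ and using \eqref{JF} proves the proposition.

\smallskip
\noindent\underline{Study of $\Sigma_0$.} Let $n<2T$, and let $\Xi\ge0$ be a function of $S$ and $(\xi_{y'})_{y'\ne y}$. Integrate $\xi_y$ first, and use Lemma \ref{win} with $w=(2T)^{\delta/\nu}$ together with \eqref{expo2}. This yields the crude bound
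\begin{equation}\label{crude}
\EE[\Xi\,\chi_+(u_y/a)\,;Z_n\in\II_a]\lesssim T^{\delta/\nu}\Big(\bar J(a)+\frac1a\Big)\,\EE[\Xi\,;N_n(y)\ge1].
\end{equation}
Taking $\Xi=\un_{\Omega_n^c}$, and using $R_n\le n$ and Lemma \ref{good}, we get $\Sigma_0\lesssim T^{-1}(\bar J(a)+1/a)$. Taking $\Xi=1$ proves \eqref{block} for bounded $T$. We may therefore assume that $T$ is large.

\smallskip
\noindent\underline{Study of $\Sigma_1$.} Since $\xi_y$ is independent of $S$ and $Z_n^{\{y\}}$,
$$\Sigma_1=\sum_{k\ge1}\EE\big[\chi_+(k\xi_0/a)\,\Gamma_T(k,a-k\xi_0)\,;\,|a-k\xi_0|\le sT^\nu\big].$$
Lemma \ref{key} and then Lemma \ref{win} give
$$\Sigma_1\lesssim s^{-\kappa}\sum_{w\in\WW,\ w\ge s}\Big(\frac sw\Big)^{1+\beta/2}H_w(a,a)
\lesssim s^{-\kappa}\sum_{w\in\WW,\ w\ge s}\Big(\frac sw\Big)^{1+\beta/2}\Big(F_w(a)+\frac{w^{\kappa+1/\delta}}a\Big).$$
As $\kappa+1/\delta\le1$, this is bounded by a constant times the first and last terms on the right of \eqref{block}.

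\smallskip
\noindent\underline{Study of $\Sigma_2$.} Let $\ell:=sT^\eta$. By \eqref{eta} we have $\eta<\nu$, so $4\ell\le sT^\nu$ for large $T$. Fix an integer $m$ with $m\eta\beta\ge3+\delta/\nu$, and insert \eqref{greedy} with $z=a-u_y$.

For the last sum of \eqref{greedy} we use \eqref{crude} with $\Xi=\sum_{\yy\in\YY_m}\chi_\yy$. By \eqref{tuples} and \eqref{V}, its contribution is
$$\lesssim T^{2+\delta/\nu-m\eta\beta}\big(\bar J(a)+1/a\big)\le T^{-1}\big(\bar J(a)+1/a\big).$$

In the sum of index $j\le m$, we have $|a-u_\yy-u_y|\le2\ell$, and some site of $\yy$ satisfies $|u_{y_i}|\ge sT^\nu/(2m)$. We fix a path in $\Omega_n$ and integrate the scenery in three steps.
\begin{itemize}
\item The scenery outside $y$ and $\yy$ gives a factor $\lesssim\Lambda_n^{1/\beta}/s$, by \eqref{conc}.
\item Next, fix $\yy$ and the scenery on it, integrate $\xi_y$, and sum over $y$. Let $w:=(2T)^{\delta+\eta\delta/\nu}$, so that $2\ell\le w$ and $N_n^*\le w^{\nu/\delta}$. The result is at most
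$$\max_kQ_n(k)\ \sup_bH_w(a,b)\lesssim T^{1-2\nu+\eta}\,w^\kappa\big(\bar J(a)+w^{1/\delta}/a\big).$$
\item Finally, integrate the scenery on $\yy$ and sum over $\yy$. The factor of the site $y_i$ is at most $\chi(2mu_{y_i}/(sT^\nu))$. So \eqref{chi} and \eqref{V} give a factor $\lesssim\Lambda_n^{2j}T^{-\nu\beta}$.
\end{itemize}
We take expectations and sum over the $T$ values of $n$. Since $T^{2-2\nu}/s=s^{-\kappa}$ and $\kappa+1/\delta\le1$, the contribution of index $j$ is
$$\lesssim T^{-\nu\beta+\eta(1+\delta/\nu)}\big(\bar J(a)+T/a\big)\le T^{-\nu\beta/2}\big(\bar J(a)+T/a\big),$$
by \eqref{eta}. This proves \eqref{block}.
\end{proof}

\subsection{Proof of (ii) and (iii)}
Assume $c_+>0$. Let $d:=0$ if $c_->0$, and $d:=2$ if $c_-=0$. The stable density $f$ is positive on $\RR$ in the first case and on $(0,\infty)$ in the second. In both cases it is positive on $[d-1,d+1]$ and on all dilates of this interval.

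\begin{prop}\label{lower}
There are constants $M$ and $T_0$ such that, for $T\ge T_0$ and $a\ge Ms$,
$$s^{-\kappa}F_s(a)\lesssim\sum_{T/M\le n\le MT}\PP(|Z_n-a-ds|\le M).$$
\end{prop}
\begin{proof}
Let $k\le T^\nu$, with $T$ large.

\emph{Step 1: sites visited $k$ times.} By the Markov property,
$$\EE_T[Q(k)]=\EE_T[R]\,q_T(1-q_T)^{k-1}.$$
On $\{\tau\ge T\}$ we have $R\ge T^{1-\nu}/\Lambda$, so $\EE_T[R]\gtrsim T^{1-\nu}$. With Lemma \ref{esc}, we obtain $\EE_T[Q(k)]\ge c_1T^{1-2\nu}$ for some $c_1>0$.

Let $1\le M_1\le T$. By \eqref{Q}, $\EE_T[Q(k);\Lambda>M_1]\lesssim T^{1-2\nu}/M_1$. By \eqref{transfer} and \eqref{Q}, which hold for every real parameter at least $1$,
$$\EE_T[Q(k);\tau<T/M_1]\le\frac1T\sum_{n<T/M_1}\EE[Q_n(k)]\lesssim\frac1{M_1}\EE_{T/M_1}[Q(k)]\lesssim\frac{T^{1-2\nu}}{M_1}.$$
The constants here do not depend on $M_1$, which we now fix large enough. By Lemma \ref{good}, $\EE_T[Q(k);\tau\ge T/M_1,\ \Omega_\tau^c]\to0$ as $T\to\infty$. On $\{\Lambda\le M_1,\ \tau\ge T/M_1\}$ we have $\tau\le M_1T$ and $\Lambda_\tau\le M_1^2$. So the second inequality in \eqref{transfer} gives
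\begin{equation}\label{step1}
\sum_{T/M_1\le n\le M_1T}\EE\big[Q_n(k)\,;\,\Omega_n,\ \Lambda_n\le M_1^2\big]\ge\frac{c_1}2\,T^{2-2\nu}.
\end{equation}

\emph{Step 2: the other sites.} Take a nonzero Schwartz function $h_0$ with $0\le h_0\le1$ and $\hat h_0$ supported in $[-t_1,t_1]$. For $M_2$ large, $h(x):=(1-x^2/M_2^2)h_0(x)$ satisfies $\hat h(0)>0$. Moreover $h\le\un_{[-M_2,M_2]}$, and $\hat h$ is supported in $[-t_1,t_1]$.

Consider $n$ and a path as in \eqref{step1}, any site $y$, and $z$ with $|z-ds|\le s$. By \eqref{V}, $V_n^{1/\beta}/s$ lies in a fixed compact subset of $(0,\infty)$. Proposition \ref{loc}(ii) with $\psi(t)=\hat h(-t)$ and the positivity of $f$ yield
$$\PP\big(|Z_n^{\{y\}}-z|\le M_2\mid S\big)\ge c_2/s$$
for some $c_2>0$. On the other hand, by \eqref{conc} with $B=\{y,y'\}$ and by \eqref{chi},
$$\sum_{y'\ne y}\PP\big(|Z_n^{\{y\}}-z|\le M_2,\ |u_{y'}|>M_3s\mid S\big)\lesssim M_3^{-\beta}/s,$$
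with a constant independent of $M_3$. For $M_3$ large, we deduce that
\begin{equation}\label{step2}
\PP\Big(|Z_n^{\{y\}}-z|\le M_2,\ \max_{y'\ne y}|u_{y'}|\le M_3s\ \Big|\ S\Big)\ge\frac{c_2}{2s}.
\end{equation}

\emph{Step 3: conclusion.} Let $M:=\max(M_1,M_2,M_3+2)$ and $a\ge Ms$. For $y\in\ZZ$ and $k\le T^\nu$, consider the event
$$\Big\{N_n(y)=k,\ |a-k\xi_y|\le s,\ |Z_n-a-ds|\le M_2,\ \max_{y'\ne y}|u_{y'}|\le M_3s\Big\}.$$
On it, $y$ is the only site with $|u_y|>M_3s$. For fixed $n$, these events are therefore disjoint. We condition on $\xi_y$, use \eqref{step2} with $z=a+ds-k\xi_y$, and sum over $y$ and $n$ with \eqref{step1}. This gives
$$\sum_{T/M\le n\le MT}\PP(|Z_n-a-ds|\le M)\gtrsim\frac{T^{2-2\nu}}s\sum_{k\le T^\nu}\PP(|a-k\xi_0|\le s)\ge s^{-\kappa}F_s(a).\qedhere$$
\end{proof}

Assume \eqref{RT}, and hence \eqref{N}. Let $\varepsilon>0$ satisfy $\varepsilon^\delta\le1/M$. We estimate the terms of the series in \eqref{JF}. By \eqref{Ftail}, \eqref{expo2} and \eqref{expo},
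$$\sum_{w\in\WW,\ w>\varepsilon^\delta a}w^{-\kappa}F_w(a)\le C(\varepsilon)\,a^{-\kappa-\beta+\nu\beta/\delta}=C(\varepsilon)\,a^{-\omega-\nu/\delta}.$$
By monotonicity of $F_w$, the terms with $w<T_0^\delta$ are bounded by a constant times the first term with $w\ge T_0^\delta$. The remaining terms are bounded by Proposition \ref{lower}.

If $d=0$, each $n$ occurs for a bounded number of values of $T$. So, for large $a$,
$$J(a)\lesssim\sum_{n\le M\varepsilon a^{1/\delta}}\PP(|Z_n-a|\le M)+C(\varepsilon)\,a^{-\omega-\nu/\delta},$$
and \eqref{N} gives \eqref{J}. Together with (i), this proves (ii).

If $d=2$, we bound each of the $O(\log a)$ remaining terms separately, by a constant times
$$\sup_{a\le a'\le3a}\ \sum_{n\le M\varepsilon a^{1/\delta}}\PP(|Z_n-a'|\le M).$$
Then \eqref{N} gives (iii). \qed

\subsection{The critical index}
Let $\beta=\beta_c$, so that $\omega=\beta$. By \eqref{Ftail}, $a^\beta w^{-\kappa}F_w(a)\lesssim w^{-\kappa+\nu\beta/\delta}$, which is summable over $\WW$ by \eqref{expo2}. For fixed $w$,
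$$F_w(a)\le\sum_{k\le w^{\nu/\delta}}\PP(|a-k\xi_0|\le w)=o(a^{-\beta}),$$
because $x^\beta\PP(\xi_0>x)$ converges. By dominated convergence in \eqref{JF}, condition \eqref{J} holds. Theorem \ref{th2}(i) now completes the proof of Theorem \ref{th1}. \qed

\section{Proof of Corollary \ref{cor}}\label{sec5}

Using \eqref{expo}, one checks that $\sigma$ solves $\beta+\kappa\sigma=\omega(1+\sigma\nu/\delta)$. For $a\ge1$ put
$$x_a:=a^{1/(1+\sigma\nu/\delta)},\qquad w_a:=x_a^\sigma,\qquad k_a:=w_a^{\nu/\delta}.$$
Then
\begin{equation}\label{scale}
k_ax_a=a\qquad\text{and}\qquad x_a^{-\beta}w_a^{-\kappa}=a^{-\omega}.
\end{equation}

\noindent\underline{The sufficient condition.} The function $e(x):=\sup_{x'\ge x}(x')^{\beta+\sigma}\PP(\xi_0\in\II_{x'})$ is bounded on $(0,\infty)$ and tends to $0$. Let $K:=w^{\nu/\delta}\le w$. The $k$-th event in $F_w(a)$ confines $\xi_0$ to $O(w/k)$ unit intervals contained in $[a/(2k),\infty)$. Hence
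$$F_w(a)\lesssim e\Big(\frac a{2K}\Big)\sum_{k\le K}\frac wk\Big(\frac ka\Big)^{\beta+\sigma}\lesssim e\Big(\frac a{2K}\Big)\,w\,\Big(\frac Ka\Big)^{\beta+\sigma}.$$
Write $w=rw_a$. This bound and \eqref{Ftail} become, by \eqref{scale},
$$a^\omega w^{-\kappa}F_w(a)\lesssim\min\Big(e\big(x_ar^{-\nu/\delta}/2\big)\,r^{1-\kappa+(\beta+\sigma)\nu/\delta},\ \ r^{-\kappa+\nu\beta/\delta}\Big).$$
The first exponent of $r$ is positive and the second is negative. We sum over $w\in\WW$, using the first bound for $r\le r_1$ and the second for $r>r_1$. Letting $a\to\infty$ and then $r_1\to\infty$ gives \eqref{J}, and so \eqref{RT}.

\smallskip
\noindent\underline{The counterexample.} Start from the probability $c|x|^{-1-\beta}$ on $\ZZ\setminus\{0\}$. Consider the values of $a$ for which $k_a$ is a large power of $2$. For each such $a$ and each integer $k\in(k_a,2k_a]$, the interval $(a/(k+1),a/k]$ has length $\asymp x_a/k_a$ and mass $\asymp x_a^{-\beta}/k_a$. These intervals lie in $[x_a/3,x_a]$. They are pairwise disjoint, since successive values of $x_a$ have ratio $2^{\delta/(\nu\sigma)}>4$.

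Redistribute the mass of each interval uniformly over its $\lfloor w_a/k_a\rfloor$ largest integers. This is possible because $k_a\le w_a=o(x_a)$. Let $\xi_0$ have the resulting law. The right tail has changed by $O(x_a^{-\beta}/k_a)$ on $[x_a/3,x_a]$ and not elsewhere, so our assumptions hold with $c_+=c_->0$. Each modified atom has mass $\lesssim x_a^{-\beta}/w_a=x_a^{-\beta-\sigma}$, which is the announced local bound.

If $x$ is an atom in the interval of index $k$, then $|a-kx|\le2w_a<x/2$ and $k^{\delta/\nu}\lesssim w_a$. These atoms have total mass $\asymp x_a^{-\beta}$. By \eqref{scale},
$$J(a)\gtrsim x_a^{-\beta}w_a^{-\kappa}=a^{-\omega}$$
along our sequence. By Theorem \ref{th2}(ii), \eqref{RT} fails. \qed

\medskip
\noindent{\bf Remark:} When $\beta<\beta_c$ and $c_-=0$, a factor $\log a$ separates our sufficient condition from our necessary one, and we do not have an exact criterion. When $c_+=0$ we have $C_0=0$, and only sufficiency is claimed. We have not treated $\alpha\le1$, slowly varying corrections to the tails, or the recurrent case $\beta\ge1$, for which we refer to \cite[Theorem 1]{GP}.

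\end{document}
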